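# Full abstraction at all types for Lambda-S₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Caro and Malherbe gave a model of the quantum-control calculus Lambda-S₁, with a completeness theorem for closed terms of qubit type. We first show that the calculus needs a side condition on abstraction, without which that theorem fails. For the corrected calculus we construct a syntax-free model that is fully abstract at every type, and in which every map is definable. We then show that the plain model of families of isometries is fully abstract up to order two and not at order three. Finally, contextual equivalence is decidable up to order two, but in general it is not recursively enumerable, although every program terminates. All results also hold with coherent control over unknown functions.

## 1. Introduction

### Previous results

Lambda-S₁ [1] is a higher-order λ-calculus with superpositions, extracted from the realizability semantics of [2]. Write 𝕌 for the unit type, 𝔹 = 𝕌+𝕌, and ♯𝔹ⁿ for the type of n qubits. Write t ∼ r if t and r have the same normal form. The main theorem of Díaz-Caro and Malherbe [1, Theorem 5.6] states:

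> If two closed terms t, r of type ♯𝔹ⁿ have the same denotation, then t ∼ r.

It says nothing about functions or open terms.

Full abstraction is known for some other quantum languages. Clairambault and de Visme [4] and Tsukada and Asada [5] treat higher-order languages with *classical* control. For quantum control, Barsse, Péchoux and Perdrix [6] treat a *first-order* language with recursion, and Hirata and Tsukada [7, 8] treat *linearly typed* higher-order languages.

These languages are incomparable with Lambda-S₁. They have features it lacks, such as measurement or closures that hold qubits, whereas Lambda-S₁ combines quantum control with functions that can be copied and discarded. To my knowledge, no fully abstract model was known for that combination.

### New results

At function types one cannot ask for ∼, since λx.x and λx.(∗;x) are distinct normal forms that denote the same function. The appropriate relation is contextual equivalence: t ≈ r if C[t] ∼ C[r] for all closing contexts C of qubit type.

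Define the *order* of a type as follows. The types 𝕌 and ♯P have order 0, sums and products take the maximum, and ord(A→B) = max(1+ord A, ord B).

We define two models, H and K. In H, a function is any family of isometries of the appropriate shape. In K, it must also satisfy an invariance condition. Neither definition refers to programs or to reduction.

**Theorem A.** Let Γ ⊢ t, r : A, with Γ and A arbitrary. Then t and r have the same denotation in K if and only if t ≈ r. Moreover, every map of K is the denotation of a term.

**Theorem B.** At every type, equality of denotations in H implies ≈. The converse holds for closed terms of every type of order at most 2. It fails at the order-3 type (G→G)→♯𝔹², where G = ♯𝔹→♯𝔹.

**Theorem C.** For closed terms with algebraic scalars, given with their typing derivations, ≈ is decidable at types of order at most 2. Over all types it is not recursively enumerable, even for terms whose only scalar is 1.

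A closed term of type ♯𝔹ⁿ denotes its normal form, so completeness on qubits is a special case of Theorem A. By Theorem C, no fully abstract model has semidecidable equality of denotations, and no effective proof system axiomatizes ≈.

The theorems concern the calculus of Section 2, in which ♯ applies only to arrow-free types. Section 2.3 lists the differences from [1]. We use none of the metatheory of [1].

Families of spaces indexed by classical parameters are used by Rios and Selinger [9]. The construction of K adapts the Kripke relations of Jung and Tiuryn [10] and O'Hearn and Riecke [11], with covers as in [12, 13]. A version for monadic effects is given in [14]. Those constructions concern calculi in which all data can be copied. Our covers also track quantum registers, which can be neither copied nor discarded.

## 2. The calculus

### 2.1 Terms and evaluation

The syntax is that of [1]:

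- pure values: v ::= x | λx.t | ∗ | (v,v) | inl v | inr v;
- pure terms: p ::= v | p p | p;t | let (x,y)=p in t | match p {inl x ↦ t | inr y ↦ t};
- terms, or distributions: t ::= p | t+t | α·t, with α ∈ ℂ.

A *value distribution* is a combination of pure values. Pairs, injections, applications and scrutinees extend to distributions by linearity.

The congruence ≡ makes + associative and commutative, and scalar multiplication unital, associative and distributive. There is no null vector, so a summand 0·p does not disappear. Outermost distributions are taken modulo ≡.

A closed pure term has at most one reduct, given by the usual call-by-value β-rules for the four destructors. Scrutinees are evaluated first, and arguments before functions. A distribution reduces by reducing a summand. Write t ⇓ v if t reduces to the value distribution v.

Give each closed pure term an *evaluation tree*: its children are the summands of its reduct, and the edges carry their coefficients. Then t ⇓ v holds exactly when the trees of all summands of t are finite, their leaves are values, and v is the weighted sum of the leaves. Indeed, summands never cancel, so this condition is invariant under reduction steps. In particular v is unique and evaluation is linear.

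No reduction rule inspects a scalar. The description by trees therefore gives the following.

**Lemma 1.** Let t(ξ) be a closed term whose scalars are polynomials in indeterminates ξ. Suppose that for one complex value of ξ it evaluates to a distribution of abstraction-free values. Then it does so for every ξ. The set of summands of the result is independent of ξ, and their coefficients are polynomials in ξ, obtained by computing the trees. ∎

### 2.2 Types

*Ground types* and *types* are

P ::= 𝕌 | ♯P | P+P | P×P,  A ::= 𝕌 | ♯P | A+A | A×A | A→A.

A type is *classical* if every ♯ in it lies inside an arrow type. The set bas(P) of *basis values* consists of the closed pure values of the simple type obtained from P by erasing every ♯. We put |0⟩ = inl ∗ and |1⟩ = inr ∗. Orthogonality refers to the inner product in which distinct pure values are orthonormal.

Subtyping is the preorder generated by P ≤ ♯P, by ♯♯P ≤ ♯P, and by the usual rules for +, × and →.

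In the following rules, v, v′ and vⱼ are value distributions, and m abbreviates match t {inl x₁ ↦ s₁ | inr x₂ ↦ s₂}.

| Rule | Premises | Conclusion |
|---|---|---|
| Ax, Void | | x:A ⊢ x:A and ⊢ ∗:𝕌 |
| Pair | Γ ⊢ v:A; Δ ⊢ v′:B | Γ,Δ ⊢ (v,v′):A×B |
| Inl (likewise Inr) | Γ ⊢ v:A | Γ ⊢ inl v:A+B |
| Lam | Γ,x:A ⊢ t:B; Γ classical | Γ ⊢ λx.t:A→B |
| App | Γ ⊢ t:A→B; Δ ⊢ s:A | Γ,Δ ⊢ t s:B |
| Seq | Γ ⊢ t:𝕌; Δ ⊢ s:C | Γ,Δ ⊢ t;s : C |
| Let | Γ ⊢ t:A×B; Δ,x:A,y:B ⊢ s:C | Γ,Δ ⊢ let (x,y)=t in s : C |
| Match | Γ ⊢ t:A₁+A₂; Δ,xᵢ:Aᵢ ⊢ sᵢ:C | Γ,Δ ⊢ m:C |
| ♯Seq | Γ ⊢ t:♯𝕌; Δ ⊢ s:♯P | Γ,Δ ⊢ t;s : ♯P |
| ♯Let | Γ ⊢ t:♯(P₁×P₂); Δ,x:♯P₁,y:♯P₂ ⊢ s:♯P | Γ,Δ ⊢ let (x,y)=t in s : ♯P |
| ♯Match | Γ ⊢ t:♯(P₁+P₂); Δ,xᵢ:♯Pᵢ ⊢ sᵢ:♯P; (⊥) | Γ,Δ ⊢ m:♯P |
| Sup | ⊢ vⱼ:P, pairwise orthogonal; (αⱼ) a unit vector | ⊢ Σ αⱼ·vⱼ : ♯P |

Condition (⊥) says that Δ is ground, and that s₁θ₁ and s₂θ₂ evaluate to orthogonal distributions for all substitutions θ₁, θ₂ of basis values. There are also the rules of subsumption and of replacement by a ≡-equal term. Weakening and contraction are allowed at classical types.

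We also consider an optional rule.

**Ctrl.** From Γ ⊢ t:♯(P₁+P₂) and Δ,xᵢ:♯Pᵢ ⊢ sᵢ:♯Pᵢ′, with Δ arbitrary, infer

Γ,Δ ⊢ match t {inl x₁ ↦ (λz.inl z)s₁ | inr x₂ ↦ (λz.inr z)s₂} : ♯(P₁′+P₂′).

This rule types controlled calls to unknown functions, including the quantum switch. We fix the calculus either with or without Ctrl. Clauses marked (Ctrl) apply only when it is present.

A *program context* is a derivation of a closed term of some type ♯𝔹ⁿ, with a hole for a derivation of Γ ⊢ – : A. We write t ≈ r if C[t] ∼ C[r] whenever both fillings are valid derivations. Until Section 6, a typed term comes with a chosen derivation.

### 2.3 Relation to the system printed in [1]

The rule Lam of [1] has no side condition, and [1] allows weakening at 𝕌→♯𝔹. It therefore derives

D = λx.(λf.∗)(λu.x) : ♯𝔹→𝕌.

With |+⟩ = (|0⟩+|1⟩)/√2 we get D|+⟩ ⇓ √2·∗, so the norm is not preserved.

Now put k = λy.|0⟩ : 𝕌→♯𝔹. The model of [1] interprets 𝕌 as a singleton, so k(D|+⟩) and k∗ must have the same denotation if the interpretation is defined. Their normal forms are √2·|0⟩ and |0⟩. Thus the completeness theorem cannot hold for the printed rules.

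Our system differs from the printed one in three ways.

1. Lam requires a classical context. This restores the side condition of the corresponding rule of [2].
2. The modality ♯ applies only to ground types, as in the successor language of [3]. In [1], Sup already excludes arrow types, and a term of type ♯(A→B) cannot be applied.
3. Some rules are more liberal, following [2]. All classical types can be copied and discarded, the linear notation is allowed in all the positions listed above, and Match needs no orthogonality. Branches need not be values, as [1] itself assumes in its Example 3.9.

A judgement derived in [1] subject to 1 and 2 is derivable here. For ♯Match, note that a variable of non-ground type cannot occur in a value of ground type, so it can be added afterwards by weakening.

## 3. Models and adequacy

### 3.1 Registers

To distinguish a missing summand from one with coefficient 0, we use the commutative semiring R = ℂ ∪ {⊘}, where ⊘+α = α and ⊘α = ⊘. We call ⊘ *absent*. Distributions modulo ≡ are the finitely supported R-vectors that are not everywhere absent.

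Sending ⊘ to 0 is a homomorphism R→ℂ. An R-matrix is an *isometry* if its complex image is one. Identity matrices, basis vectors and matrices of injections have entries 1 and ⊘.

A *register list* is a finite list Q = (P₁,…,Pₘ) of ground types. Put bas(Q) = ∏ bas(Pᵢ). We also use Q as a typing context of fresh variables of types ♯Pᵢ, and we write QQ′ for concatenation.

For Q′ = (P₁′,…,Pₙ′), let Reg(Q,Q′) be the set of matrices from bas(Q) to bas(Q′) obtained as follows. Choose a function p:{1,…,m}→{1,…,n}. For each j, choose an isometry Vⱼ from the product of the bas(Pᵢ) with p(i)=j to bas(Pⱼ′). Take V₁⊗…⊗Vₙ, with the input factors regrouped according to p.

These matrices are closed under composition and tensor product, and they include the permutations of registers. Note that:

- Reg(Q,(P)) consists of all isometries;
- Reg((),()) = {1};
- Reg(Q,()) is empty if Q is nonempty.

So registers can be created and merged, but never discarded.

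### 3.2 Shapes and maps

A *shape* σ of a type has a pattern π_σ, defined by induction. The pattern of 𝕌 is ∗. The pattern of ♯P is a *register variable*, and that of A→B is a *function variable*. The patterns of A×B are pairs of patterns. Those of A+B are inl π and inr π′, for patterns π of A and π′ of B.

Each type has finitely many shapes. Let Q_σ be the register list of σ, and let Φ_σ be the context of its function variables.

Suppose a set D_F is given for each arrow type F. A *parameter* of A is a pair a = (σ,f̄), where f̄ assigns an element of D_F to each variable y:F of Φ_σ. Let |A| be the set of parameters, and put Q_a = Q_σ. Contexts are treated as product types. Define

T(Q,B) = {(b,V) : b ∈ |B|, V ∈ Reg(Q,Q_b)},  (b,V)·W = (b,VW).

A *map* f:A→B assigns to each a ∈ |A| an element f(a) ∈ T(Q_a,B). If f(a) = (b,V), put (g∘f)(a) = g(b)·V. The tensor product of maps pairs the parameters and tensors the matrices.

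A map is *elementary* if, on each input shape, the output shape and the matrix are fixed, and each function component of the output is a copy of a fixed component of the input. Examples are identities, injections, structural isomorphisms, copying and discarding at classical types, and all maps between ground types.

A **model** chooses, by induction on types, a set D_{A→B} of maps A→B, subject to the following conditions on the chosen maps.

- **M1.** They include the elementary maps.
- **M2.** They are closed under composition, f ↦ f⊗id, and copairing.
- **M3.** They include evaluation, ev(f,a) = f(a). If Γ is classical and f:Γ×A→B is chosen, then so are each f(γ,–) and the map γ ↦ (f(γ,–),1).
- **M4.** If f:♯P₁×♯P₂×Δ→♯P is chosen, so is the map ♯(P₁×P₂)×Δ→♯P with the same matrices.
- **M5** (Ctrl). If fᵢ:♯Pᵢ×Δ→♯Pᵢ′ are chosen, so is the block diagonal map f₁⊕f₂ : ♯(P₁+P₂)×Δ→♯(P₁′+P₂′).

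**The model H** chooses all maps.

### 3.3 Interpretation

Fix a model. We interpret a derivation of Γ ⊢ t:A as a chosen map ⟦t⟧:Γ→A, leaving structural isomorphisms implicit.

- Ax, Void, Pair, the injections, weakening and contraction use M1 and M2. The rule for ≡ leaves the denotation unchanged.
- Lam uses M3, and App is ev∘(⟦t⟧⊗⟦s⟧).
- Subsumption composes with a coercion. For P ≤ ♯P, its matrix at σ is the inclusion of bas(Q_σ) in bas(P) given by filling the pattern. For ♯♯P ≤ ♯P it is the identity matrix. The other coercions are built by M2 and M3. At arrow types they have the form f ↦ c′∘f∘c.
- Sup denotes Σ αⱼψⱼ, where ψⱼ is the denotation of vⱼ coerced to ♯P.
- Each remaining rule denotes g∘(⟦t⟧⊗id), where g is:
  - ⟦s⟧ for Seq and Let;
  - the copairing of ⟦s₁⟧ and ⟦s₂⟧ for Match;
  - id⊗⟦s⟧ followed by the identity matrix ♯𝕌×♯P→♯P for ♯Seq;
  - the map given by M4 for ♯Let, and by M5 for Ctrl;
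  - the block row [⟦s₁⟧ ⟦s₂⟧] at each parameter for ♯Match.

In Sup and ♯Match the new map is between ground types. It is therefore chosen as soon as its matrices are isometries. We prove this together with adequacy.

Define the following notions by induction on types. An *instance* u of a = (σ,f̄) is the pattern π_σ with each function variable replaced by a closed abstraction that realizes the corresponding component of f̄. For e ∈ bas(Q_a), let u[e] be the result of filling the register variables with e. Extend this linearly to u[ψ].

A closed abstraction l *realizes* f ∈ D_{A→B} if, whenever f(a) = (b,V) and u is an instance of a, there is an instance u′ of b such that

l u[e] ⇓ u′[Ve] for all e ∈ bas(Q_a).

The instance u′ must not depend on e.

**Lemma 2 (adequacy).** The interpretation is well defined. Let Γ ⊢ t:A, let ⟦t⟧(γ) = (a,V), and let θ be an instance of γ. Then there is an instance u of a with tθ[e] ⇓ u[Ve] for every e ∈ bas(Q_γ).

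*Proof.* First consider a coercion sending a to (b,V). For each instance u of a there is an instance u′ of b with u[e] = u′[Ve] for all e. This follows by induction on the subtyping derivation. In the arrow case, the hypotheses for the domain and codomain show that a realizer of f also realizes c′∘f∘c. The other cases are immediate.

Now use induction on the typing derivation. Subsumption has just been treated. Ax, Void, the injections and ≡ are immediate, and Pair follows from bilinearity. Weakening and contraction concern instances without register variables, so they do not affect e.

For Lam, the context is classical, so (λx.t)θ is a single closed abstraction. The induction hypothesis and one β-step show that it realizes ⟦t⟧(γ,–).

For App, the function evaluates to a realizer l and the argument to some u[ψ]. The application reduces to Σ ψ_e·l u[e], and the definition of realizer applies.

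For Seq, Let and Match, the scrutinee evaluates to some u[ψ]. The shape of u is independent of e, so all summands take the same branch. The components of u extend the substitution to an instance for the context of that branch. Apply the induction hypothesis and sum with coefficients ψ.

For ♯Seq, ♯Let, ♯Match and Ctrl, the scrutinee evaluates to a distribution of basis values. By the induction hypothesis, each summand of the whole term then evaluates to the corresponding column of g. Linearity gives the claim. In ♯Match, the columns of the two blocks are the normal forms appearing in (⊥). The blocks thus have orthogonal ranges, and the block row is an isometry.

For Sup, the induction hypothesis says that ψⱼ is the coefficient vector of vⱼ. These vectors are orthonormal, so Σ αⱼψⱼ is a unit vector, and it is the coefficient vector of the term. ∎

In particular, **a closed term of type ♯P has a normal form, and its denotation is the coefficient vector of that normal form.**

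If a result has no register, then no intermediate result has one. The same induction shows that its evaluation passes only through pure terms, up to ≡. So the restriction in [1] to pure reducts in function position makes no difference for typed terms.

### 3.4 Some definable terms

Write let x=s in t for let (x,u)=(λz.(z,∗))s in t, with u fresh.

Nesting this construct with Seq, Let and Match gives a term

case s of {π_σ ↦ t_σ}_σ.

It has type C in context Γ,Δ whenever Γ ⊢ s:A and Δ,Φ_σ,Q_σ ⊢ t_σ:C for every shape σ of A. It denotes ⟦s⟧⊗id followed by the branch for the resulting shape.

**Lemma 3.** Every V ∈ Reg(Q,(P)) is the denotation of a term Q ⊢ iso(V):♯P. Once Q, P and the absent entries are fixed, iso(V) is a fixed term with the other entries of V as its scalar parameters.

Consequently, for V ∈ Reg(Q,Q′) and Δ,Q′ ⊢ t:B, some term in context Δ,Q denotes ⟦t⟧∘(id⊗V).

*Proof.* Use induction on the total size of the types in Q. If Q is empty, V is a unit vector, and Sup applies. Otherwise let x:♯P₁ be the first variable.

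- If P₁ = 𝕌, remove x by ♯Seq.
- If P₁ is a product, split x by ♯Let.
- If P₁ = ♯P′, coerce x to ♯P′ and rebind it by let.
- If P₁ is a sum, use ♯Match with the terms for the two column blocks of V. Condition (⊥) holds by Lemma 2, because V is an isometry.

For the consequence, write V = V₁⊗…⊗Vₙ and bind the j-th variable of Q′ to iso(Vⱼ) by let. ∎

## 4. The model K

Consider a preordered set of *worlds* w. Each world has a set |w|, and there are functorial maps ρ:|w′|→|w| for w′ ≤ w.

A *cover of w from Q* is a finite family (wᵢ,Qᵢ,Vᵢ) such that wᵢ ≤ w, the images of the sets |wᵢ| cover |w|, and Vᵢ is a function |wᵢ|→Reg(Q,Qᵢ).

Informally, |w| is a set of possible environments. A cover describes a computation that consumes Q, obtains a classical outcome i, and leaves the registers Qᵢ.

A **test** is such a system of worlds with a collection of covers, called *admissible*, that satisfies T1–T5 below. Call a function V:|w|→Reg(Q,(P)) *available from Q* if some cover of the form (wᵢ,(P),V∘ρ) is admissible from Q.

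- **T1.** For V ∈ Reg(Q,Q′), the one-piece cover (w,Q′,V), with V constant, is admissible from Q.
- **T2.** If (wᵢ,Qᵢ,Vᵢ) is admissible from Q, then (wᵢ,QᵢQ′,Vᵢ⊗I) is admissible from QQ′.
- **T3.** Suppose (wᵢ,Qᵢ,Vᵢ) is admissible from Q, and each wᵢ has an admissible cover (wᵢⱼ,Qᵢⱼ,Vᵢⱼ) from Qᵢ. Then (wᵢⱼ, Qᵢⱼ, x ↦ Vᵢⱼ(x)Vᵢ(ρx)) is admissible from Q.
- **T4.** A function available from (P₁,P₂)Q is available from (P₁×P₂)Q.
- **T5** (Ctrl). If Vᵢ is available from (Pᵢ)Q with target (Pᵢ′), for i = 1,2, then V₁⊕V₂ is available from (P₁+P₂)Q with target (P₁′+P₂′).

So that the tests form a set, we require worlds and their sets to have rank below ω+ω. The two tests used later satisfy this.

By induction on types, and simultaneously for all tests, we define the sets D_F and sets Fun_w(F) of functions |w|→D_F. We use two auxiliary notions.

- Val_w(A) consists of the pairs a = (σ,f̄) in which each component of f̄ belongs to the appropriate Fun_w(F). Such a pair has a register list Q_a, and it gives a parameter a(x) for each x ∈ |w|.
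- Comp_w(Q,B) consists of the functions h:|w|→T(Q,B) for which there are an admissible cover (wᵢ,Qᵢ,Vᵢ) from Q and elements bᵢ ∈ Val_{wᵢ}(B), with register lists Qᵢ, such that h(ρx) = (bᵢ(x),Vᵢ(x)) for all x ∈ |wᵢ|.

**Definition of K.**

1. D_{A→B} is the set of maps f such that f∘a ∈ Comp_w(Q_a,B) for every test, every world w and every a ∈ Val_w(A).
2. Fun_w(A→B) is the set of f:|w|→D_{A→B} such that, for all w′ ≤ w and a ∈ Val_{w′}(A), the function x ↦ f(ρx)(a(x)) belongs to Comp_{w′}(Q_a,B).

It follows directly that Fun and Val are stable under restriction along ρ, and that every constant function into D_F belongs to Fun_w(F). Also, Comp_w(Q,♯P) is the set of functions available from Q with target (P).

**Lemma 4.** K is a model.

*Proof.* M1 follows from T1.

For composition, let the cover (wᵢ,Qᵢ,Vᵢ) and the values bᵢ witness f∘a ∈ Comp_w. Each g∘bᵢ belongs to Comp_{wᵢ}, and T3 combines the witnesses. For f⊗id, use T2 and restrict the unused component to each wᵢ. Copairing is immediate, because an element of Val_w has a fixed shape.

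Evaluation is chosen by clause 2 with w′ = w. Now let f:Γ×A→B be chosen, with Γ classical. Each γ ∈ |Γ| gives a constant element of Val_w(Γ), so f(γ,–) satisfies clause 1. If γ ∈ Val_w(Γ), w′ ≤ w and a ∈ Val_{w′}(A), then (γ∘ρ,a) ∈ Val_{w′}(Γ×A). Hence x ↦ f(γ(x),–) belongs to Fun_w(A→B). With T1, this proves M3.

Finally, M4 and M5 follow from T4 and T5. ∎

## 5. Every map of K is definable

In this section denotations are taken in K. We construct one particular test.

Its worlds are pairs w = (Θ,S), where Θ is a context of variables of arrow type and S ⊆ |Θ|. Put |w| = S. Declare (Θ′,S′) ≤ (Θ,S) if Θ′ extends Θ and the projection ρ maps S′ into S. The variables of Θ can be copied and discarded freely.

Declare a cover ((Θᵢ,Sᵢ),Qᵢ,Vᵢ) of (Θ,S) from Q admissible if it has the following property.

> (†) For all B and Q′, and all terms Θᵢ,QᵢQ′ ⊢ tᵢ:B, there is a term Θ,QQ′ ⊢ t:B such that ⟦t⟧(ρx) = ⟦tᵢ⟧(x)·(Vᵢ(x)⊗I) for all i and all x ∈ Sᵢ.

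Axiom T1 is Lemma 3. Axiom T2 holds because (†) quantifies over Q′. For T3, apply (†) first to the inner covers and then to the outer cover.

A function V is available exactly when it agrees on S with the denotation of a term Θ,Q ⊢ s:♯P. In one direction, apply (†) with each tᵢ the register variable. In the other, the cover (w,(P),V) satisfies (†), as witnessed by let q=s in t₁. Thus T4 and T5 follow from the rules ♯Let and Ctrl, and we have a test.

**Lemma 5.** For every arrow type F and every world w = (Θ,S):

(a) if y:F belongs to Θ, then the projection x ↦ x(y) belongs to Fun_w(F);

(b) for each f ∈ Fun_w(F) there is an abstraction Θ ⊢ l:F with ⟦l⟧(x) = (f(x),1) on S.

*Proof.* Use induction on F = A→B, for all worlds at once.

Part (b) for smaller types has two consequences. First, each element a of Val_w(A) or Val_w(B) is represented by a value v_a in context Θ,Q_a, with ⟦v_a⟧(x) = (a(x),I) on S. To obtain v_a, put the abstractions given by (b) into the pattern. Second, each h ∈ Comp_w(Q,B) agrees on S with the denotation of a term Θ,Q ⊢ t:B. To obtain t, apply (†) to the values representing the witnesses bᵢ.

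(a) Let w′ = (Θ′,S′) ≤ w and a ∈ Val_{w′}(A). Put h(x) = x(y)(a(x)) for x ∈ S′. For each shape τ of B, take fresh variables Φ_τ and define

S_τ = {(x,ḡ) : x ∈ S′ and the parameter of h(x) is (τ,ḡ)}.

Let w_τ be the world with context Θ′,Φ_τ and set S_τ. Let V_τ(x,ḡ) be the matrix of h(x). Then (w_τ,Q_τ,V_τ) is a cover of w′ from Q_a. It satisfies (†), as witnessed by

case (y v_a) of {π_τ ↦ t_τ}_τ.

By (a) for smaller types, the shape τ and the projections onto Φ_τ form an element of Val_{w_τ}(B). These elements witness h ∈ Comp_{w′}(Q_a,B).

(b) For each shape σ of A, let w_σ ≤ w have context Θ,Φ_σ and set S×|Φ_σ|. By (a) for smaller types, σ and the projections onto Φ_σ form an element of Val_{w_σ}(A). Since f ∈ Fun_w(F), the function

(x,ḡ) ↦ f(x)(σ,ḡ)

belongs to Comp_{w_σ}(Q_σ,B). It is therefore represented by a term Θ,Φ_σ,Q_σ ⊢ t_σ:B. Take l = λz. case z of {π_σ ↦ t_σ}_σ. For x ∈ S, its denotation agrees with f(x) at every parameter of A. ∎

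**Corollary 6.** In K, every element of every D_F is denoted by a closed abstraction.

*Proof.* Apply (b) to a constant function, at the world with empty context and a single point. ∎

Applying such an abstraction to the tuple of variables of Γ shows that every map Γ→A of K is the denotation of a term.

**Lemma 7.** In H, every element of D_F is denoted by a closed abstraction when ord F = 1.

*Proof.* Use induction on F = A→B. The type A is ground, so its parameters are its finitely many shapes. Write f(σ) = ((τ,ḡ),V). The components ḡ are definable by induction. Put their definitions into π_τ and precompose with V by Lemma 3, obtaining a term t_σ. Then λz. case z of {π_σ ↦ t_σ}_σ denotes f. ∎

## 6. Full abstraction

A closed term of type A denotes an element (a,ψ) of T((),A). Applying a closed abstraction k that denotes the map g gives g(a)·ψ. We say that k *separates* two elements if these results differ.

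**Lemma 8.** Work either in K with A arbitrary, or in H with ord A ≤ 2. Any two distinct elements (a,ψ) and (a′,ψ′) of T((),A) are separated by a closed abstraction k:A→♯𝔹ⁿ, for some n.

*Proof.* Use induction on A.

*Case 1: the shapes differ, or the shapes agree and ψ ≠ ψ′.* For large n, choose injections J_τ:bas(Q_τ)→bas(𝔹ⁿ) with disjoint ranges, one for each shape of A. Take

k = λz. case z of {π_τ ↦ iso(J_τ)}_τ,

discarding the function variables. The two results are different vectors.

*Case 2: both shapes are σ, and ψ = ψ′.* Some function variable y:C→C′ of σ then has different values f and f′. Choose c ∈ |C| with f(c) ≠ f′(c). A matrix is determined by its columns, so there is e ∈ bas(Q_c) with

f(c)·e ≠ f′(c)·e in T((),C′).

The function components of c are definable. In K this is Corollary 6. In H it is Lemma 7, since ord C ≤ 1. Hence a closed value v:C denotes (c,e).

By induction, some k′:C′→♯𝔹ᵐ separates f(c)·e from f′(c)·e, giving vectors φ ≠ φ′. Define k as in Case 1, except that its branch at σ is

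let q = k′(y v) in iso(J),

where J injects bas(Q_σ)×bas(𝔹ᵐ) into bas(𝔹ⁿ). The two results are J(ψ⊗φ) and J(ψ⊗φ′). The unit vector ψ has a nonzero complex entry, and multiplication by that entry is injective on R. So the results differ. ∎

**Proof of Theorem A and of the positive part of Theorem B.** Suppose ⟦t⟧ = ⟦r⟧ in either model. The interpretation is compositional, so ⟦C[t]⟧ = ⟦C[r]⟧ for every program context. Lemma 2 gives C[t] ∼ C[r].

Conversely, suppose that closed terms t and r have different denotations, under the hypotheses of Lemma 8. That lemma gives k with ⟦k t⟧ ≠ ⟦k r⟧. By Lemma 2, k t and k r have different normal forms.

For open terms in K, first replace t by the closed term of type Γ→A that takes a tuple, unpacks it and runs t. It denotes (⟦t⟧,1). Do the same for r, and apply the closed case.

Definability was proved in Section 5. ∎

Applied to two derivations of the same term, these separating contexts would give one closed term two normal forms. So denotations in K do not depend on the derivation, and neither does ≈.

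Since H is the same with or without Ctrl, we also see that Ctrl adds no distinguishing power at order at most 2.

## 7. H is not fully abstract at order three

Let G = ♯𝔹→♯𝔹. In both models, D_G is the set of 2×2 isometries over R, and a map G→G is a function from this set to itself.

Regard V ∈ U(2) as an R-matrix with no absent entry, and put l_V = λq.iso(V) : G. Let s = (|01⟩−|10⟩)/√2. Define a term of type (G→G)→♯𝔹² by

d_V = λF. let (x,y)=s in let x′=F l_V x in let y′=F l_V y in iso(I).

Here iso(I) merges x′ and y′ into one register. The term d_V denotes the map

F ↦ (F(V)⊗F(V))s.

The complex image of this vector is det F(V)·s, where the determinant is that of the complex image of F(V).

Let X and Z be the Pauli matrices. The model H contains an F with F(X) = I and F(Z) = Z. So d_X and d_Z have different denotations in H.

We show that they have the same denotation in K. Let F ∈ D_{G→G} in K. It is definable by Corollary 6. Apply its defining term to l_V and then to a basis value, treating the entries of V as indeterminates. By Lemmas 1–3, the absent entries of F(V) do not depend on V, and the other entries are polynomials in the entries of V. Thus

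p(V) = det F(V)

is a polynomial, and it has modulus 1 on U(2).

For an orthogonal projection Π of rank one, put

q_Π(z) = p(I+(z−1)Π).

This polynomial has modulus 1 on the unit circle, so it is a monomial. Indeed, suppose its lowest and highest nonzero terms were azⁱ and bzʲ with i<j. Then the Fourier coefficient of |q_Π|² at frequency j−i would be bā ≠ 0.

Hence q_Π(z) = p(I)z^{k(Π)}. The integer k(Π) = q_Π′(1)/p(I) depends continuously on Π. The rank-one projections form a connected space, so k is constant.

Both X and Z have the form I−2Π. Therefore p(X) = p(Z). The two output vectors have the same absent entries and the same complex image, so they are equal.

By Theorem A, d_X ≈ d_Z. This completes the proof of Theorem B. ∎

## 8. Proof of Theorem C

### 8.1 Decidability up to order two

Fix A of order at most 2. The abstractions constructed in Lemma 8 for H fall into finitely many templates, which can be computed from A.

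To see this, fix the injections in advance. Each recursive step chooses a shape, a function variable, an argument shape and a basis value, and then passes to a smaller type. The function components of the argument come from Lemma 7. They are specified by finitely many choices of shapes, functions p and absent entries, together with the remaining entries ξ of finitely many isometries. Every ξ that satisfies the isometry equations gives a well-typed term k(ξ).

By Section 6, t ≈ r holds exactly when k(ξ)t ∼ k(ξ)r for every template and every such ξ.

The first-order theory of the real field is decidable [17], also with real algebraic constants. We split complex variables into real and imaginary parts. First discard the templates whose isometry equations have no solution. For each remaining template, Lemmas 1 and 2 let us compute the two normal forms, with polynomial coefficients. Check that they have the same summands, and that the isometry equations imply equality of the coefficients. The latter is a first-order statement about the reals. ∎

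### 8.2 Undecidability

The idea is that a register cannot be discarded, so returning one acts as an exception that cannot be caught. This lets a terminating language simulate divergence.

*Finitary PCF* is the simply typed λ-calculus over a base type o, with constants tt, ff, Ω:o and a conditional at type o. Interpret it in finite posets and monotone maps, with ⟦o⟧ = {⊥,tt,ff} and ⟦Ω⟧ = ⊥.

For closed M, N of type κ = κ₁→…→κₖ→o, put M ⊑ N if ⟦M L₁…Lₖ⟧ ≤ ⟦N L₁…Lₖ⟧ for all closed Lᵢ. By Milner's context lemma [16], this is the observational preorder. **Loader's theorem** [15] states that ⊑ is undecidable.

The associated equivalence ≃ is undecidable too. Indeed, M ⊑ N holds exactly when M ≃ M∧N, where

M∧N = λx̄. if M x̄ then (if N x̄ then tt else Ω) else (if N x̄ then Ω else ff).

The complement of ≃ is recursively enumerable, so ≃ is not. We give a many-one reduction from ≃ to ≈.

**The translation.** Let E = 𝔹+♯𝕌. Call its three shapes tt, ff and ⊥. Only ⊥ has a register. For h ∈ T((),E), let tag(h) be its shape. Define

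arg(o) = 𝕌,  arg(κ→κ′) = κ°×arg(κ′),  κ° = arg(κ)→E.

Translate PCF terms into values as follows:

- x° = x;
- (λx.M)° = λz. let (x,z′)=z in M° z′;
- (M N)° = λz. M°(N°,z);
- tt° = λz. inl |0⟩, ff° = λz. inl |1⟩, and Ω° = λz. inr ∗;
- (if L then M else N)° = λz. case L°∗ of {inl |0⟩ ↦ M°∗, inl |1⟩ ↦ N°∗, inr q ↦ inr q}.

If Ξ ⊢ M:κ, then Ξ° ⊢ M°:κ°. We work in K and omit the trivial matrix from ⟦M°⟧.

For κ = κ₁→…→κₖ→o, f ∈ D_{κ°} and d ∈ ⟦κ⟧, define by induction

f ⊩ d if and only if tag f(f₁,…,fₖ) = d d₁…dₖ whenever fᵢ ⊩ dᵢ for all i.

Extend ⊩ componentwise to environments. Then

η ⊩ δ implies ⟦M°⟧η ⊩ ⟦M⟧δ.  (1)

This follows by induction on M. Abstraction and application only move the first argument into or out of the tuple. The constants and the conditional have the required tags by construction.

The essential point is that the quantum language produces no further tag behaviours.

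**Lemma 9.** For every f ∈ D_{κ°} there is a closed PCF term L with f ⊩ ⟦L⟧.

*Proof.* We construct a second test. A world is a pair (Ξ,S), where Ξ is a PCF context and S is a set of pairs of environments (η,δ) with η ⊩ δ. Its underlying set is S. The order is given by context extension and projection, as in Section 5.

A cover (wᵢ,Qᵢ,Vᵢ) of (Ξ,S) from Q is admissible if each wᵢ has the form (Ξ,Sᵢ) and the following hold.

(i) If Q is nonempty, then every Qᵢ is nonempty.

(ii) Suppose Q is empty, and let Ξ ⊢ Nᵢ:o be PCF terms with Nᵢ = Ω whenever Qᵢ is nonempty. Then some Ξ ⊢ N:o satisfies ⟦N⟧δ = ⟦Nᵢ⟧δ for all i and all (η,δ) ∈ Sᵢ.

Axiom T1 holds because Reg(Q,()) is empty for nonempty Q; in (ii), take N = N₁. In T2, either nothing changes or (i) applies.

For T3, the case of nonempty Q is clear. Suppose Q is empty and terms Nᵢⱼ are given. If Qᵢ is empty, obtain Nᵢ from (ii) for the inner cover. Otherwise all the Nᵢⱼ are Ω, and we take Nᵢ = Ω. Now apply (ii) to the outer cover.

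Axioms T4 and T5 hold because every function into Reg(Q,(P)) is available when Q is nonempty. So this is a test.

Say that Ξ ⊢ N:κ *tracks* f:S→D_{κ°} if f(η,δ) ⊩ ⟦N⟧δ throughout S. We prove by induction on κ, for all worlds w, that

f ∈ Fun_w(κ°) if and only if some PCF term tracks f.

Suppose N tracks f. Let w′ ≤ w and a ∈ Val_{w′}(arg κ). By induction, the components of a are tracked by terms L₁,…,Lₖ. Put h(x) = f(ρx)(a(x)). At x = (η,δ) we have

tag h(x) = ⟦N L₁…Lₖ⟧δ.

Partition |w′| according to this tag, and give each part the register list of its shape and the matrices of h. The resulting cover satisfies (ii), as witnessed by

if N L₁…Lₖ then N_tt else N_ff.

So h ∈ Comp_{w′}((),E), and therefore f ∈ Fun_w(κ°).

Conversely, let f ∈ Fun_w(κ°). Extend Ξ by fresh variables xᵢ:κᵢ, and extend the points of S by all related pairs of values for them. Call the resulting world w′. The new projections are tracked by the xᵢ, so by induction they form an element a ∈ Val_{w′}(arg κ).

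Hence h(x) = f(ρx)(a(x)) belongs to Comp_{w′}((),E). On each piece of a witnessing cover its shape is fixed. Apply (ii) with Nᵢ equal to tt, ff or Ω according to that shape. We obtain N′ with ⟦N′⟧δ = tag h(η,δ) throughout |w′|. Then λx₁…xₖ.N′ tracks f.

The lemma follows by applying this equivalence to a constant function, at the world with empty context and a single point. ∎

**The reduction.** Every shape of E×E has a one-element register basis. By Section 3.4 there are therefore closed terms cmp, zero : E×E→♯𝔹, with no scalar other than 1, that behave as follows. The term zero sends the basis vector of every shape to |0⟩. The term cmp sends it to |0⟩ if the two tags agree, and to |1⟩ otherwise.

Given closed PCF terms M, N:κ, define two terms of type arg(κ)→♯𝔹:

t = λz. let x=M° z in let y=N° z in cmp (x,y),

r = λz. let x=M° z in let y=N° z in zero (x,y).

The variable z can be used twice because its type is classical.

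At a parameter a, the term r yields α|0⟩ for some complex α of modulus 1. The term t yields α|0⟩ if ⟦M°⟧(a) and ⟦N°⟧(a) have the same tag, and α|1⟩ otherwise. By Theorem A, t ≈ r holds exactly when these tags agree for every a.

Suppose M ≃ N. By Lemma 9, the components of any a are related to the denotations of closed PCF terms Lᵢ. By (1), the two tags are ⟦M L₁…Lₖ⟧ and ⟦N L₁…Lₖ⟧, which agree.

Conversely, suppose the tags always agree. Given closed terms Lᵢ, take a = (⟦L₁°⟧,…,⟦Lₖ°⟧). Then (1) gives ⟦M L₁…Lₖ⟧ = ⟦N L₁…Lₖ⟧.

Thus M ≃ N if and only if t ≈ r. This proves Theorem C. ∎

We have not determined the least order at which ≈ becomes undecidable. In particular, decidability at order three is left open.
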